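\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{hyperref,cite,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Fan}{\mathop{\mathrm{Fan}}}
\newcommand{\Family}{\mathcal{F}}
\newcommand{\Small}{\mathcal{H}}

\title{A Short Proof of Eppstein's Theorem on\\
Densities of Minor-Closed Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eppstein proved that the limiting densities of minor-closed graph families form a countable, well-ordered, closed set, and that this set is the closure of the set of densities of density-minimal graphs. We give a short proof. It finds many edge-disjoint copies of one small dense graph, arranges them into a fan by a single extremal choice, and bounds the density of every minor of the fan by counting. We cite only the two tools that the original proof also uses, the graph minor theorem and the separator theorem of Alon, Seymour, and Thomas. For completeness we also derive the lower bound $\omega^\omega$ on the order type of the set, and list its members below $3/2$.
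\end{abstract}

\section{Introduction}

A forest on $n$ vertices has fewer than $n$ edges, a series-parallel graph has fewer than $2n$, and a graph embedded in the torus has at most $3n$. Each of these families is closed under minors, and in each the slope of the bound is the best possible. Which real numbers occur as such slopes?

The \emph{limiting density} of a nonempty minor-closed family $\Family$ of finite simple graphs is
$$\limsup_{n\to\infty}\ \frac{\mathrm{ex}_{\Family}(n)}{n},$$
where $\mathrm{ex}_{\Family}(n)$ is the largest number of edges in an $n$-vertex member of $\Family$, or zero if there is no such member. It is finite unless $\Family$ contains every graph~\cite{Mad}. Let $L$ be the set of finite limiting densities. Eppstein~\cite[Theorems 19 and 20]{Epp} proved that $L$ is countable, well-ordered, and closed. He also showed that $L=\overline D$, where $D$ is the set of edge-to-vertex ratios of the \emph{density-minimal} graphs, those whose proper minors all have a smaller ratio. Our purpose is to give a simpler proof of these statements (Theorem~\ref{thm:main}).

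The difficulty lies in the inclusion $L\subseteq\overline D$. A family of limiting density $\Delta$ can contain small graphs that are much denser than $\Delta$. We must find a member with density close to $\Delta$ that has none of them as a minor. Like Eppstein, we look for a \emph{fan}, a union of copies of one graph glued along a common set of vertices. We find it and analyze it in three steps.
\begin{enumerate}
\item Some fixed graph of density nearly $\Delta$ has arbitrarily many edge-disjoint copies in members of the family (Lemma~\ref{lem:repeat}). This replaces the partition of a whole graph into small pieces, and with it the need to track how often each separator vertex is shared.
\item A smallest such configuration already yields fans with all the properties that we need (Lemma~\ref{lem:fan}). This replaces the successive rounds of averaging, random coloring, and thinning in~\cite[Lemmas 12--17]{Epp}.
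\item No minor of these fans is denser than $\Delta$ (Lemma~\ref{lem:minors}). This replaces the structural analysis of their densest minors in~\cite[Lemmas 3--6]{Epp}.
\end{enumerate}
None of the three steps uses the graph minor theorem. After the main proof we add brief derivations of Eppstein's other two results on simple graphs, which concern cluster points (Theorem~\ref{thm:cluster}) and densities below $3/2$ (Theorem~\ref{thm:low}).

\section{Related work}

\subsection{The set of limiting densities}

Density-minimal graphs, fans, and the plan of obtaining fans from separators all come from~\cite{Epp}. McDiarmid and Przykucki~\cite{McDPrz} determined $L\cap[0,2]$. They also gave short arguments for the easier parts of Eppstein's theorem, and our Lemmas~\ref{lem:wo} and~\ref{lem:easy} are essentially the arguments of these two papers. For the inclusion $L\subseteq\overline D$, however, McDiarmid and Przykucki cite Eppstein.

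Kapadia, Norin, and Qian~\cite{KapNorQia} quote Eppstein's lemma on dense fans and apply it to disconnected excluded minors. The limiting density of a sequence of fans, and the complete bipartite minor that limits its number of shared vertices, both appear in their paper. Kapadia and Norin~\cite{KapNor} proved the deeper fact that all limiting densities are rational, using a labeled graph minor theorem and versions of the grid and flat wall theorems. Kominatos, Mahmoud, and Thilikos~\cite{KomMahThi} found, for each threshold below $3/2$, the minimal families whose limiting density exceeds it. We use none of these results.

\subsection{Separators and sunflowers}

Induction on separators is a standard way to bound numbers of edges~\cite{LipRosTar,FoxPac}, and Lemma~\ref{lem:repeat} is an instance of it. The underlying principle is that a graph has a subgraph of almost the same density with no small separator, as in the expander lemma of Shapira and Sudakov~\cite{ShaSud}. The last step of Lemma~\ref{lem:fan} adapts the proof of the sunflower lemma of Erd\H{o}s and Rado~\cite{ErdRad}. Sunflowers have been applied before to copies of a subgraph in a sparse graph, for instance by Huynh and Wood~\cite{HuyWoo}.

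\section{Density-minimal graphs}

We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$. Graphs have at least one vertex unless we say otherwise. The \emph{density} of $G$ is $e(G)/v(G)$, and $\mu(G)$ denotes the largest density of a minor of $G$, including $G$ itself.

A density-minimal graph has density $\mu(G)$. Conversely, among the densest minors of any graph $G$, one that is minimal in the minor order is density-minimal. Therefore
$$D=\{\mu(G)\mid G\text{ is a graph}\}.$$
If $kG$ is the disjoint union of $k$ copies of $G$, then $\mu(kG)=\mu(G)$, because each minor of $kG$ is a disjoint union of minors of $G$.

The graph minor theorem of Robertson and Seymour~\cite{RobSey} states that in every infinite sequence of finite graphs, some term is a minor of a later term. We apply it only once.

\begin{lemma}
\label{lem:wo}
The set $D$ and its closure $\overline D$ are well-ordered.
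\end{lemma}

\begin{proof}
In any infinite sequence of graphs, some $G_i$ is a minor of a later $G_j$, and then $\mu(G_i)\le\mu(G_j)$. So $D$ has no infinite strictly decreasing sequence. If $x_1>x_2>\cdots$ were such a sequence in $\overline D$, then each interval $(x_{2i+1},x_{2i-1})$, being a neighborhood of $x_{2i}$, would contain a point of $D$. These points would form a strictly decreasing sequence in $D$.
\end{proof}

\section{Fans and their minors}

For $S\subseteq V(H)$, the graph $\Fan(H,S,k)$ is obtained from $k$ disjoint copies of $H$ by identifying the $k$ copies of each vertex of $S$, keeping one copy of each edge within $S$. It has
$$|S|+k\bigl(v(H)-|S|\bigr)\ \text{ vertices}\qquad\text{and}\qquad e(H[S])+k\bigl(e(H)-e(H[S])\bigr)\ \text{ edges.}$$
If these fans belong, for all $k$, to a family of finite limiting density $\Delta$, then
\begin{equation}
\label{eq:fan}
e(H)-e(H[S])\le\Delta\bigl(v(H)-|S|\bigr).
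\end{equation}
This follows by letting $k\to\infty$, except when $S=V(H)$, in which case both sides are zero.

Following~\cite{KapNorQia} we call a pair $(H,S)$ with $S\ne V(H)$ a \emph{blade}. We say that it is \emph{connected} if $H-S$ is connected and every vertex of $S$ has a neighbor outside $S$.

\begin{lemma}
\label{lem:minors}
Let $\Family$ be minor-closed with finite limiting density $\Delta$, and let $(H,S)$ be a connected blade with $\Fan(H,S,k)\in\Family$ for all $k$. Then $\mu(\Fan(H,S,k))\le\Delta$ for all $k$.
\end{lemma}

\begin{proof}
Contracting each copy of $H-S$ to a vertex shows that $K_{|S|,k}\in\Family$ for all $k$. Hence $|S|\le\Delta$.

Let $M$ be a minor of $G=\Fan(H,S,k)$. Represent its vertices by disjoint connected branch sets in $G$, and let $T$ be the set of vertices of $M$ whose branch sets meet $S$. Then $|T|\le|S|\le\Delta$.

For any $r$, repeat these branch sets in each of the $r$ copies of $G$ that make up $\Fan(G,S,r)=\Fan(H,S,kr)$. For a vertex of $T$, the $r$ copies of its branch set share a vertex of $S$, so they merge into one connected set. All other copies of branch sets remain disjoint. Thus $\Fan(M,T,r)$ is a minor of $\Fan(H,S,kr)$, and belongs to $\Family$. Applying~\eqref{eq:fan} to $(M,T)$ gives
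$$e(M)\le\binom{|T|}{2}+\Delta\bigl(v(M)-|T|\bigr)\le\Delta\,v(M),$$
where the last step uses $|T|\le\Delta$.
\end{proof}

\section{Limiting densities from density-minimal graphs}

The easier of the two inclusions needs only one family for each number.

\begin{lemma}
\label{lem:easy}
Every $x\in\overline D$ is a limiting density.
\end{lemma}

\begin{proof}
The graphs $G$ with $\mu(G)\le x$ form a minor-closed family, whose limiting density $\Delta$ is at most $x$. If $G$ is density-minimal with density $y\le x$, then this family contains $kG$ for every $k$, so $\Delta\ge y$. By Lemma~\ref{lem:wo}, $x$ is not the limit of a strictly decreasing sequence in $D$, so it is the supremum of these numbers $y$. Hence $\Delta=x$.
\end{proof}

\section{Small dense subgraphs from separators}

The separator theorem of Alon, Seymour, and Thomas~\cite{AloSeyTho} states that the vertices of an $n$-vertex graph with no $K_t$ minor can be partitioned into sets $A$, $B$, and $C$, with no edge between $A$ and $B$, such that $|A|,|B|\le 2n/3$ and $|C|\le t^{3/2}\sqrt n$.

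\begin{lemma}
\label{lem:repeat}
Let $\Family$ be minor-closed with finite limiting density $\Delta$, and let $0\le d<\Delta$. Then there is a graph $H$ of density greater than $d$ such that, for every $k$, some member of $\Family$ contains $k$ edge-disjoint copies of $H$.
\end{lemma}

\begin{proof}
Since $\Delta$ is finite, $\Family$ omits some $K_t$. Put $\sigma=t^{3/2}$, fix $\epsilon>0$ with $d+\epsilon<\Delta$, and choose $c\ge1$ so large that
$$\sigma\sqrt n\le\frac{n}{12}\qquad\text{and}\qquad(d+\epsilon)\,\sigma\sqrt n\le\frac{\epsilon}{10}\,n^{2/3}\qquad\text{for all }n>c.$$
Let $\Small$ be the set of graphs with at most $c$ vertices and density greater than $d$. It is finite up to isomorphism. We show by induction that every $n$-vertex graph $G\in\Family$ with no subgraph in $\Small$ satisfies
\begin{equation}
\label{eq:sparse}
e(G)\le(d+\epsilon)n-\epsilon n^{2/3}.
\end{equation}
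For $n\le c$ this holds because $e(G)\le dn$. For $n>c$, take $A$, $B$, and $C$ from the separator theorem. The subgraphs induced by $A\cup C$ and $B\cup C$ cover the edges of $G$, and their orders satisfy $n_1,n_2\le 3n/4$ and $n\le n_1+n_2\le n+\sigma\sqrt n$. Since $(4/3)^{1/3}>11/10$,
$$n_1^{2/3}+n_2^{2/3}\ge\frac{n_1+n_2}{(3n/4)^{1/3}}\ge\frac{11}{10}\,n^{2/3}.$$
The induction hypothesis for the two subgraphs now gives
$$e(G)\le(d+\epsilon)(n+\sigma\sqrt n)-\frac{11}{10}\,\epsilon n^{2/3}\le(d+\epsilon)n-\epsilon n^{2/3},$$
which proves~\eqref{eq:sparse}.

Suppose that no graph in $\Small$ has the required property. In any $G\in\Family$, take a maximal collection of edge-disjoint copies of members of $\Small$. Its size is bounded independently of $G$, and deleting its edges leaves a graph with no subgraph in $\Small$. By~\eqref{eq:sparse}, $e(G)\le(d+\epsilon)v(G)+O(1)$ throughout $\Family$, contradicting $d+\epsilon<\Delta$.
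\end{proof}

\section{Density-minimal graphs from limiting densities}

The copies supplied by Lemma~\ref{lem:repeat} may share vertices in an irregular way. One extremal choice turns them into a fan.

\begin{lemma}
\label{lem:fan}
Let $\Family$ be minor-closed with finite limiting density $\Delta$, and let $0\le d<\Delta$. Then there is a connected blade $(H,S)$ such that $S$ is independent, $e(H)>d\,(v(H)-|S|)$, and $\Fan(H,S,k)\in\Family$ for all $k$.
\end{lemma}

\begin{proof}
For $S\subseteq V(H)$, a \emph{packing} of $(H,S)$ is a collection of embeddings of $H$ as a subgraph of a single member of $\Family$, which have edge-disjoint images and which all agree on $S$. Call $(H,S)$ \emph{good} if it has arbitrarily large packings and $e(H)>d\,|V(H)\setminus S|$. Lemma~\ref{lem:repeat} provides a good pair with $S=\emptyset$. Choose a good pair that minimizes
$$v(H)+|V(H)\setminus S|.$$
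The set $S$ is independent, since an edge within $S$ would be used by every embedding in a packing. As $e(H)>0$, it follows that $S\ne V(H)$.

For each component $C$ of $H-S$, let $H_C$ consist of $C$ together with all edges of $H$ incident to $C$ and their endpoints. The graphs $H_C$ partition the edges of $H$, so $e(H_C)>d\,v(C)$ for some $C$. Restricting the packings to $H_C$ shows that $(H_C,S\cap V(H_C))$ is good. By minimality, $C=H-S$ and $H_C=H$. So $(H,S)$ is a connected blade.

Also by minimality, $(H,S\cup\{x\})$ is not good for any $x\in V(H)\setminus S$. This pair satisfies the required inequality, so its packings must have bounded size. Hence there is an integer $b$ such that, in any packing of $(H,S)$, at most $b$ embeddings send a given $x\notin S$ to a given vertex. The image of $V(H)\setminus S$ under one embedding therefore meets its image under at most $b\,v(H)^2$ embeddings of the packing, including the first. From a packing of size $kb\,v(H)^2$ we can greedily select $k$ embeddings for which these images are disjoint. The selected copies of $H$ form $\Fan(H,S,k)$, which thus belongs to $\Family$.
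\end{proof}

\begin{lemma}
\label{lem:hard}
Let $\Family$ be minor-closed with finite limiting density $\Delta$, and let $\epsilon>0$. Then $\Family$ contains a density-minimal graph with density in $(\Delta-\epsilon,\Delta]$.
\end{lemma}

\begin{proof}
If $\Delta=0$, take $K_1$. Otherwise apply Lemma~\ref{lem:fan} with $d=\max(0,\Delta-\epsilon)$. The density of $\Fan(H,S,k)$ tends to $e(H)/(v(H)-|S|)>d$. For large $k$, Lemma~\ref{lem:minors} therefore gives
$$d<\mu(\Fan(H,S,k))\le\Delta.$$
This fan has a density-minimal minor of density $\mu(\Fan(H,S,k))$, and that minor belongs to $\Family$.
\end{proof}

\section{Main results}

\begin{theorem}[{Eppstein~\cite[Theorems 19 and 20]{Epp}}]
\label{thm:main}
The set $L$ of limiting densities equals the closure $\overline D$ of the set of densities of density-minimal graphs. It is countable, well-ordered, and closed.
\end{theorem}

\begin{proof}
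Lemma~\ref{lem:easy} gives $\overline D\subseteq L$, and Lemma~\ref{lem:hard} gives $L\subseteq\overline D$. So $L$ is closed, and by Lemma~\ref{lem:wo} it is well-ordered. Each element of $L$, other than a largest one, is separated from its successor by an open interval. These intervals are disjoint and each contains a rational number, so $L$ is countable.
\end{proof}

This completes the main proof. The two supplements below use the graph $G^+$ formed by joining a new vertex to every vertex of $G$, a construction taken from~\cite{Epp}. Every minor of $G^+$ has a vertex whose deletion leaves a possibly empty minor of $G$: choose the vertex whose branch set contains the new vertex, or any vertex if there is none. We write $X'$ for the set of cluster points of a set $X$, and $X^{(i)}$ for the result of applying this operation $i$ times.

\begin{theorem}[{Eppstein~\cite[Theorems 21 and 22]{Epp}}]
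\label{thm:cluster}
For every integer $i\ge1$ we have $i+L\subseteq L^{(i)}$. In particular, the order type of $L$ is at least $\omega^\omega$.
\end{theorem}

\begin{proof}
Let $G$ be density-minimal with density $x$. Since $\mu(kG)=x$, every minor $M$ of $(kG)^+$ has at most $(1+x)(v(M)-1)$ edges, so $\mu((kG)^+)<1+x$. The density of $(kG)^+$ tends to $1+x$, so $1+x\in L'$. As $L'$ is closed and $L=\overline D$, we obtain $1+L\subseteq L'$. Taking cluster points gives $1+L^{(i)}\subseteq L^{(i+1)}$, and the first claim follows by induction. Finally, a closed well-ordered set of reals is homeomorphic to its order type, so $L^{(i)}\ne\emptyset$ forces that type to exceed $\omega^i$.
\end{proof}

The triangle count in the next proof is the simplest case of an argument of McDiarmid and Przykucki~\cite{McDPrz}.

\begin{theorem}[{Eppstein~\cite[Theorem 22]{Epp}}]
\label{thm:low}
The members of $L$ below $3/2$ are the numbers $i/(i+1)$ with $i\ge0$, and the numbers $(3i+2j)/(2i+j+1)$ with $i\ge1$ and $j\in\{0,1,2\}$.
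\end{theorem}

\begin{proof}
The listed numbers include $1$, which is their only cluster point below $3/2$. By Theorem~\ref{thm:main} it suffices to show that they are the members of $D$ below $3/2$.

Let $G$ be density-minimal, with $n$ vertices and $m<3n/2$ edges. It is connected, since its densest component is at least as dense as $G$. If $m<n$, then $G$ is a tree and has density $m/(m+1)$. If $m\ge n$, then every edge lies in a triangle, since otherwise contracting it would give density $(m-1)/(n-1)\ge m/n$. Starting from one vertex, grow a subgraph by repeatedly adding a triangle through an edge that leaves the current vertex set. Each step adds one vertex and at least two edges, or two vertices and three edges. Hence $j=2m-3(n-1)$ is nonnegative, so $j\in\{0,1,2\}$. By parity, $n=2i+j+1$ and $m=3i+2j$ for an integer $i$. Here $i\ge1$, since $n\ge3$ and a three-vertex graph cannot have four edges.

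Conversely, trees are density-minimal and give the numbers $i/(i+1)$. For the others, let $W$ be the disjoint union of a path with $j+1$ edges and $i-1$ single edges. Then $W^+$ has $n=2i+j+1$ vertices and $m=3i+2j$ edges. Every minor $U$ of $W$ satisfies $2e(U)-v(U)\le j$: the path contributes at most $j$ to this difference, and the single edges at most zero. So every minor $M$ of $W^+$ satisfies $2e(M)\le3(v(M)-1)+j$, and has density at most
$$\frac32-\frac{3-j}{2v(M)}\le\frac32-\frac{3-j}{2n}=\frac mn.$$
Thus $m/n=\mu(W^+)\in D$.
\end{proof}

\section{Conclusions}

The proof of Theorem~\ref{thm:main} separates the roles of its two tools. Separators alone show that every limiting density is approximated by densities of density-minimal graphs, and the graph minor theorem is used only to order those densities. We end with two questions that the proof suggests.
\begin{itemize}
\item Can Lemma~\ref{lem:wo} be proved without the graph minor theorem? That would remove the theorem from the whole argument.
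\item Our fans only approximate the limiting density. Can a similar extremal choice, over a wider class of repetitive graphs, attain it exactly and give a short proof of the rationality theorem of Kapadia and Norin~\cite{KapNor}?
\end{itemize}

\raggedright
\end{document}
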